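\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}

\title{The exact size of non-tangential ranges \\ at Plessner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which Hausdorff measures must be positive on the non-tangential range of a holomorphic function at almost every Plessner point. They are exactly those that are positive on the planar Brownian path, and the critical gauge is $r^2 \log\frac1r \log\log\log\frac1r$.

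For each gauge below the threshold, we construct a function for which almost every point is a Plessner point, while the non-tangential range has measure zero at every point of the circle. All rotations of a prescribed approach region, however tangential, have images of uniformly small area. At or above the threshold, the non-tangential range of any meromorphic function has non-$\sigma$-finite measure in every disk at almost every Plessner point. These results sharpen both theorems in Ivrii's recent solution of the problems of Collingwood and Baernstein.
\end{abstract}

\section{Introduction}

Let $f$ be meromorphic in the unit disk $\D$ and let $\zeta$ lie on the unit circle $\T$. By a {\em Stolz angle} at $\zeta$ we mean an open triangle with one vertex at $\zeta$ and the other two in $\D$. One calls $\zeta$ a {\em Plessner point} if $f$ maps each Stolz angle at $\zeta$ onto a dense set. By a theorem of Plessner \cite{plessner, collingwood-lohwater}, $f$ has a finite non-tangential limit at almost every other point of $\T$.

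How large must these dense sets be? Collingwood asked whether their complements can be required to have zero area, and Baernstein asked about zero capacity, see \cite[Problems 5.20 and 5.57]{hayman}. Both questions were recently answered in the negative by Ivrii \cite{ivrii}. Write $R(f,\zeta)$ for the {\em non-tangential range}, the set of $a \in \C$ such that $f=a$ along a sequence tending to $\zeta$ within some Stolz angle. Ivrii showed that for a certain random lacunary series, almost every $\zeta$ is a Plessner point at which $R(f,\zeta)$ has zero area and the images of Stolz angles have density zero at infinity. He also proved that for any holomorphic $f$, the set $R(f,\zeta)$ has Hausdorff dimension 2 at almost every Plessner point.

We close the gap between zero area and dimension 2. A {\em gauge} is a continuous non-decreasing function $h:(0,\infty)\to(0,\infty)$ such that $h(0+)=0$ and $h(r)/r^2$ is non-increasing. We denote the associated Hausdorff measure and content by $\HH^h$ and $\HH^h_\infty$. Put
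$$
r_j = \exp(-2^j), \qquad u_j = \frac{h(r_j)}{r_j^2 \log(1/r_j)}, \qquad j \ge 1.
$$
We call $h$ {\em large} if
\begin{equation}
\label{eq:test}
\sum_{j=1}^\infty e^{-M u_j} < \infty \qquad \text{for some } M>0,
\end{equation}
and {\em small} otherwise. For instance, a gauge that agrees near $0$ with
$$
\varphi(r) = r^2 \log \frac1r \, \log\log\log \frac1r
$$
is large, since then $u_j \sim \log j$. Every gauge with $h(r) = o(\varphi(r))$ is small.

An {\em approach region} is any set $\Omega \subset \D$ whose closure meets $\T$ only at $1$. No restriction is placed on the order of tangency.

\begin{theorem}
\label{thm-small}
Given a small gauge $h$, an approach region $\Omega$ and $\varepsilon>0$, there is a holomorphic function $f$ on $\D$ such that:

{\em (i)} For a.e.~$\zeta \in \T$, every complex number is a limit point of $f(r\zeta)$ as $r \to 1$. In particular, almost every point of $\T$ is a Plessner point.

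{\em (ii)} For every $\zeta \in \T$, both the area and the content $\HH^h_\infty$ of $f(\zeta\Omega)$ are less than $\varepsilon$. Moreover,
$$
\sup_{\zeta \in \T} \HH^h_\infty \bigl( f(\zeta\Omega \cap \{|z| \ge r\}) \bigr) \to 0, \qquad \text{as } r \to 1.
$$

{\em (iii)} For every $\zeta \in \T$, each Stolz angle at $\zeta$ has an image of finite area, and $\HH^h(R(f,\zeta))=0$. The values taken infinitely often in $\zeta\Omega$ also form an $\HH^h$-null set.
\end{theorem}

Already for $h(r)=r^2$, this strengthens \cite[Theorem 1.1]{ivrii}: density zero becomes finite area, and the size estimates hold uniformly at all boundary points. The price is that $f$ is defined by an induction and not by a formula.

The second theorem shows that the hypothesis on $h$ cannot be weakened. Let $R_*(f,\zeta) \subset R(f,\zeta)$ consist of the finite values that $f$ takes in {\em every} Stolz angle at $\zeta$.

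\begin{theorem}
\label{thm-large}
Let $h$ be a large gauge and let $f$ be meromorphic in $\D$. At almost every Plessner point $\zeta$, the set $R_*(f,\zeta)$ has non-$\sigma$-finite $\HH^h$-measure in every disk of the plane.
\end{theorem}

The gauges $h(r) = r^d$ with $0<d<2$ recover \cite[Theorem 1.2]{ivrii}. The function $\varphi$ is the exact Hausdorff gauge of planar Brownian motion, found by Ray \cite{ray} and Taylor \cite{taylor}. The agreement with Brownian motion extends to all gauges:

\begin{corollary}
\label{cor-equivalence}
The following conditions on a gauge $h$ are equivalent:

{\em (a)} For each holomorphic $f$ on $\D$, we have $\HH^h(R(f,\zeta))>0$ at almost every Plessner point $\zeta$.

{\em (b)} The gauge $h$ is large.

{\em (c)} The path of planar Brownian motion over the time interval $[0,1]$ almost surely has positive $\HH^h$-measure.
\end{corollary}

\begin{remark}
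(i) The idea of making $f$ follow a discretized Brownian path inside each Stolz angle is taken from \cite{ivrii}, where it is also noted that Collingwood's question has a negative answer for horoballs. To control all boundary points, we add a rule that slows the walk down when it begins to cover too much. The proof of Theorem \ref{thm-large} differs from the capacity argument of \cite{ivrii}.

(ii) Gardiner and Manolaki \cite{gardiner-manolaki} proved that at almost every Plessner point, the image of each Stolz angle has infinite area in every disk when multiplicities are counted. Theorem \ref{thm-large} is a counterpart that ignores multiplicities. As in their proof, we use that a point $z$ near $\T$ is seen non-tangentially from an arc of length comparable to $1-|z|$.

(iii) In Theorem \ref{thm-small}, one cannot ask for every point to be a Plessner point. If $\Omega$ contains a horodisk, then (ii) and Bloch's theorem imply that $f$ is a Bloch function. It therefore has non-tangential limits, possibly infinite, on a dense subset of $\T$ \cite{bagemihl-seidel}.

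(iv) The monotonicity of $h(r)/r^2$ costs no generality. If $g$ satisfies the other requirements for a gauge, put $h(r) = \inf_{0<\lambda\le1} \lambda^{-2} g(\lambda r)$. Covering a disk by $O(\lambda^{-2})$ smaller ones shows that either $h \equiv 0$ and $\HH^g$ vanishes on the plane, or $h$ is a gauge and $\HH^g \asymp \HH^h$.
\end{remark}

\subsection{Notation}

We write $m_1$ and $m_2$ for Lebesgue measure on the line and in the plane, and $|\cdot|$ for normalized Haar measure on $\T$ or $\T^N$. The open disk with center $a$ and radius $r$ is $B(a,r)$, and $[A]_t = \{w : \dist(w,A) \le t\}$.

The content $\HH^h_\infty(A)$ is the infimum of $\sum h(\rho_i)$ over countable covers of $A$ by open disks of radii $\rho_i$. It has the same null sets as $\HH^h$. Since $h(r)/r^2$ is non-increasing, we have $h(\lambda r) \le \lambda^2 h(r)$ for $\lambda \ge 1$, and
\begin{equation}
\label{eq:area}
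m_2(A) \le \frac{\pi}{h(1)} \, \HH^h_\infty(A) \qquad \text{whenever } \HH^h_\infty(A) < h(1).
\end{equation}

\section{Background in probability}
\label{sec:probability}

Our planar Brownian motions have independent standard real and imaginary parts. We refer to \cite{morters-peres, revuz-yor} for their basic properties. The first three lemmas below adapt the arguments of Ray and Taylor to a general gauge, using the Ray--Knight theorem as in Le Gall \cite{legall}.

Let $Z$ and $W$ be planar Brownian motions started at $0$. Let $\sigma_R$ be the exit time of $Z$ from $B(0,R)$, and set
$$
T(r) = m_1 \{ t \le \sigma_1 : |Z_t| < r \}.
$$

\begin{lemma}
\label{ray-knight}
The processes $T(e^{-x})$ and $\int_x^\infty e^{-2y} |W_y|^2 \, dy$, indexed by $x \ge 0$, have the same law. In particular, $\EE\, T(r) \ge r^2 \log(1/r)$ for $0<r<1$.
\end{lemma}

\begin{proof}
Fix $a>0$. From the first time that $|Z| = e^{-a}$ until $\sigma_1$, the process $-\log|Z|$ is a linear Brownian motion started at $a$ and stopped at $0$, run with the clock $\int |Z_t|^{-2} dt$. Let $L^y$ be the total local time of this linear Brownian motion at level $y$. The first Ray--Knight theorem \cite[Chapter XI, Theorem 2.2]{revuz-yor} states that $(L^y)_{0 \le y \le a}$ has the law of $(|W_y|^2)_{0 \le y \le a}$. Undoing the time change gives
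$$
T(e^{-x}) - T(e^{-a}) = \int_x^a e^{-2y} L^y \, dy, \qquad 0 \le x \le a.
$$
Now let $a \to \infty$. The last assertion follows from $\EE |W_y|^2 = 2y$.
\end{proof}

It is convenient to write $\psi(x) = e^{2x} h(e^{-x})$. This function is non-decreasing, and $\psi(2^j) = 2^j u_j$.

\subsection{Large gauges}

Let $\mu(A) = m_1\{t \in [0,1] : Z_t \in A\}$. We call a time $s \in [0,1]$ {\em $K$-good} if $\mu(B(Z_s,r)) \le K h(r)$ for all $r>0$. If $J$ is a measurable set of $K$-good times, then any disk of radius $r$ that meets $Z(J)$ has $\mu$-measure at most $Kh(2r) \le 4Kh(r)$. Hence
\begin{equation}
\label{eq:mass}
\HH^h_\infty(Z(J)) \ge \frac{m_1(J)}{4K}.
\end{equation}

\begin{lemma}
\label{good-times}
Let $h$ be large. For each $\eta>0$, there is a $K$ such that every fixed $s \in [0,1]$ is $K$-good with probability at least $1-\eta$. Consequently, $\HH^h(Z[0,1])>0$ almost surely.
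\end{lemma}

\begin{proof}
Take $M$ as in (\ref{eq:test}). The reflection principle, applied to each coordinate, gives $\PP(\max_{y \le t} |W_y|^2 > \lambda) \le 4 e^{-\lambda/(4t)}$. Thus,
$$
\PP \Bigl( \max_{y \le 2^{j+2}} |W_y|^2 > 16 M \psi(2^j) \Bigr) \le 4 e^{-M u_j},
$$
and almost surely only finitely many of these events occur. Also, $|W_y| \le y$ for large $y$. For $x \in [2^j, 2^{j+1}]$ with $j$ large, we split the integral below at $2x$ and obtain
$$
e^{2x} \int_x^\infty e^{-2y} |W_y|^2 \, dy \le 8M \psi(x) + o(1).
$$
By Lemma \ref{ray-knight}, $\limsup_{r \to 0} T(r)/h(r) < \infty$ almost surely.

Since $Z$ does not return to $0$, we have $\mu(B(0,r)) \le T(r)$ for all small $r$. Therefore $Y = \sup_{r>0} \mu(B(0,r))/h(r)$ is almost surely finite. The paths $Z_{s+t} - Z_s$ and $Z_{s-t} - Z_s$ are Brownian motions run for time at most 1. So $s$ fails to be $K$-good with probability at most $2\,\PP(Y > K/2)$, which is less than $\eta$ for large $K$.

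By Fubini's theorem and Markov's inequality, the $K$-good times have measure at least $1/2$ with probability at least $1-2\eta$. As $\eta$ is arbitrary, (\ref{eq:mass}) gives the last assertion.
\end{proof}

\subsection{Small gauges}

\begin{lemma}
\label{null-path}
If $h$ is small, then $\HH^h(Z[0,\infty)) = 0$ almost surely.
\end{lemma}

\begin{proof}
By Brownian scaling, it is enough to show that $\HH^h_\infty(Z[0,\sigma_1])=0$ almost surely. Fix $M>0$ and define, for $n \ge 2$,
$$
p_n = \PP \bigl( T(r_j) < M h(r_j) \text{ for } 2 \le j \le n \bigr), \qquad s_n = \sum_{j=2}^n e^{-15 M u_j}.
$$

{\em Step 1.} We show that $p_n \le e^{-s_n/2}$. Represent $T$ as in Lemma \ref{ray-knight} and let $Y_j = \int_{2^j}^{2^j+1} W_y \, dy$. By the Cauchy--Schwarz inequality, $T(r_j) \ge e^{-2} r_j^2 |Y_j|^2$. Hence $T(r_j) < M h(r_j)$ forces $|Y_j|^2 < \lambda_j$, where $\lambda_j = e^2 M 2^j u_j$.

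Condition on $W$ up to time $2^{j-1}+1$, which determines $Y_2, \dots, Y_{j-1}$. Then $Y_j = a + N_j$, where $a$ is known and $N_j$ is a centered Gaussian whose coordinates are independent with a common variance of at least $2^{j-1}-1 \ge 2^{j-2}$. Since $\max(|a+N_j|, |a-N_j|) \ge |N_j|$, the conditional probability that $|Y_j|^2 \ge \lambda_j$ is at least
$$
\tfrac12 \, \PP(|N_j|^2 \ge \lambda_j) \ge \tfrac12 \exp(-\lambda_j/2^{j-1}) \ge \tfrac12 e^{-15Mu_j}.
$$
It follows that $p_n \le \prod_{j=2}^n (1 - \frac12 e^{-15Mu_j}) \le e^{-s_n/2}$.

\medskip

{\em Step 2.} We show that $\liminf p_n u_n = 0$. If not, Step 1 gives $c>0$ and $n_0 \ge 3$ such that $u_n \ge c\, e^{s_n/2}$ for $n \ge n_0$. Then
$$
\sum_{n \ge n_0} e^{-(15M+1)u_n} \le \sum_{n \ge n_0} (s_n - s_{n-1}) \exp(-c\, e^{s_n/2}) \le \int_0^\infty \exp(-c\, e^{s/2}) \, ds < \infty,
$$
which is impossible for a small gauge.

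\medskip

{\em Step 3.} Fix $n \ge 2$ and tile the plane by closed squares of side $r_n/2$. Say that a square $Q$ is {\em visited} if $Z$ hits it by time $\sigma_1$, and let $x_Q$ be the first point hit. Let $T_Q(r)$ be the time that $Z$ then spends in $B(x_Q,r)$ before leaving $B(x_Q,1)$. By the strong Markov property, given that $Q$ is visited, $T_Q$ has the law of $T$.

Let $\nu$ be the occupation measure of $Z$ up to time $\sigma_2$. Then $\EE\, \nu(\C) = \EE\, \sigma_2 = 2$ and $T_Q(r) \le \nu(B(x_Q,r))$. The disks $B(x_Q,r_n)$ have bounded overlap, so Lemma \ref{ray-knight} shows that the expected number of visited squares is at most $C/(r_n^2 \log(1/r_n))$, with $C$ absolute.

Call a visited square {\em heavy} if $T_Q(r_j) \ge M h(r_j)$ for some $2 \le j \le n$, and {\em light} otherwise. A visited square is light with probability $p_n$. Covering each light square by $B(x_Q,r_n)$, we see that their union has expected content at most $C p_n u_n$.

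Each heavy square lies in a disk $B(x_Q,r_j)$ of $\nu$-measure at least $Mh(r_j)$. Vitali's lemma selects disjoint disks from this finite family whose triples cover all heavy squares. The union of the heavy squares therefore has content at most $9\nu(\C)/M$. Altogether,
$$
\EE\, \HH^h_\infty(Z[0,\sigma_1]) \le C p_n u_n + 18/M.
$$
We let $n \to \infty$ along a subsequence given by Step 2, and then let $M \to \infty$.
\end{proof}

We will apply this lemma to a random walk. For $\delta>0$ and $\xi \in \T^N$, let
$$
\Sigma(\xi) = \{ \delta(\xi_1 + \dots + \xi_k) : 0 \le k \le N \}.
$$

\begin{lemma}
\label{walk}
Let $h$ be small, $0<\varepsilon<1$ and $R>0$. There exist $\delta \in (0,\varepsilon)$, an integer $N$ and an open set $G \subset \T^N$ with $|G|>1-\varepsilon$ such that for all $\xi \in G$,
$$
\max_{|w| \le R} \dist(w,\Sigma(\xi)) < \varepsilon \qquad \text{and} \qquad \HH^h_\infty \bigl( [\Sigma(\xi)]_{6\delta} \bigr) < \varepsilon.
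$$
\end{lemma}

\begin{proof}
For $\rho>0$, let $\mathcal U_\rho$ be the family of non-empty compact sets $\Sigma$ with $\max_{|w| \le R} \dist(w,\Sigma) < \varepsilon$ and $\HH^h_\infty([\Sigma]_\rho) < \varepsilon$. An open cover of a compact set also covers a neighbourhood of it, so $\mathcal U_\rho$ is open in the Hausdorff metric. By recurrence and Lemma \ref{null-path}, we can choose first $t$ large and then $\rho$ small so that $\PP(Z[0,t] \in \mathcal U_\rho) > 1-\varepsilon$.

Take $\delta = \sqrt{2t/N}$ and let $\xi$ be uniformly distributed on $\T^N$. By Donsker's theorem, $\Sigma(\xi)$ converges in law to $Z[0,t]$ as $N \to \infty$. Since $\mathcal U_\rho$ is open, the open set $G = \{\xi : \Sigma(\xi) \in \mathcal U_\rho\}$ has measure greater than $1-\varepsilon$ for large $N$. We take $N$ so large that also $\delta < \min(\varepsilon, \rho/6)$.
\end{proof}

\section{Polynomials that follow a random walk}
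\label{sec:blocks}

\subsection{Slowing the walk down}

Lemma \ref{walk} says nothing about $\xi \notin G$. We deal with these sequences by shortening the steps as the walk moves away from the paths indexed by $G$.

\begin{lemma}
\label{slow}
Let $\delta$, $N$, $G$ be as in Lemma \ref{walk}. There are continuous functions $a_1, \dots, a_N : \T^N \to [0,\delta]$, with $a_k$ depending only on $\xi_1, \dots, \xi_{k-1}$, such that the sums $S_k(\xi) = \sum_{j=1}^k a_j(\xi)\, \xi_j$ satisfy:

{\em (i)} If $\xi \in G$, then $\{S_0(\xi), \dots, S_N(\xi)\} = \Sigma(\xi)$.

{\em (ii)} For every $\xi \in \T^N$, there is a $\xi' \in G$ with $\{S_0(\xi), \dots, S_N(\xi)\} \subset [\Sigma(\xi')]_{2\delta}$.
\end{lemma}

\begin{proof}
Start with $S_0=0$ and define recursively
$$
d_k(\xi) = \inf_{\xi' \in G} \, \max_{0 \le j \le k} \dist \bigl( S_j(\xi), \Sigma(\xi') \bigr), \qquad a_{k+1} = \delta - d_k.
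$$
The quantity $d_k$ is a Lipschitz function of $S_0, \dots, S_k$, so it is continuous and depends only on $\xi_1, \dots, \xi_k$. We have $d_0=0$. If $d_k \le \delta$, then $0 \le a_{k+1} \le \delta$, and $|S_{k+1} - S_k| = a_{k+1}$ gives $d_{k+1} \le d_k + a_{k+1} = \delta$. Thus $d_N \le \delta$, which implies (ii). If $\xi \in G$, then taking $\xi'=\xi$ shows by induction that $d_k(\xi)=0$ and $a_{k+1}(\xi) = \delta$ for all $k<N$. This gives (i).
\end{proof}

\subsection{From the torus to the disk}

We now substitute $\xi_k = z^{n_k}$ for rapidly increasing $n_k$. This is a standard way of transferring martingales to the circle, compare \cite{bourgain}.

\begin{lemma}
\label{block}
Let $h$ be small and let $\Omega$ be an approach region containing $[0,1)$. For $0<\varepsilon<1$ and $R>0$, there is a $\delta \in (0,\varepsilon)$ with the following property. For any $0 \le \rho<1$ and $\eta>0$, one can find a polynomial $P$, a radius $\rho' \in (\rho,1)$ and an open set $E \subset \T$ with $|E|>1-\varepsilon$ such that:

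{\em (i)} $|P(z)| \le \eta$ for $|z| \le \rho$.

{\em (ii)} $\HH^h_\infty \bigl( [P(\zeta\Omega)]_{2\delta} \bigr) < \varepsilon$ for every $\zeta \in \T$.

{\em (iii)} If $\zeta \in E$ and $|w| \le R$, then $|P(t\zeta) - w| < 2\varepsilon$ for some $t \in [\rho,\rho']$.
\end{lemma}

It is important that $\delta$ does not depend on $\rho$ or $\eta$.

\begin{proof}
{\em Step 1.} Take $\delta$, $N$, $G$ from Lemma \ref{walk} and $a_k$, $S_k$ from Lemma \ref{slow}. Set $\kappa = \min(\eta,\delta)/(2N)$. As $G$ is open, there is a real trigonometric polynomial $\Phi \le \chi_G$ on $\T^N$ with mean greater than $1-\varepsilon$. Let $\Lambda \ge 1$ bound its degree in each variable.

We choose integers $n_k$, polynomials $P_k$ and radii $\rho = t_0 < t_1 < \dots < t_N < 1$ inductively. At stage $k$, the function $\alpha_k(\zeta) = a_k(\zeta^{n_1}, \dots, \zeta^{n_{k-1}})$ is already defined and is continuous on $\T$. Pick a Laurent polynomial $q_k$ with $|q_k - \alpha_k| \le \kappa$ on $\T$. Take $n_k > \Lambda(n_1 + \dots + n_{k-1})$ so large that $P_k(z) = z^{n_k} q_k(z)$ is a polynomial and
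\begin{equation}
\label{eq:inside}
|P_k(z)| \le \kappa, \qquad |z| \le t_{k-1}.
\end{equation}
By the maximum principle, $|P_k| \le \delta + \kappa$ on $\overline{\D}$. The points of $\Omega$ tend to $1$ as their moduli tend to $1$, and $P_k$ is uniformly continuous on $\overline{\D}$. We can therefore choose $t_k \in (t_{k-1},1)$ so that
\begin{equation}
\label{eq:outside}
|P_k(z) - \alpha_k(\zeta)\, \zeta^{n_k}| \le 2\kappa, \qquad \zeta \in \T, \quad z \in \zeta\Omega, \quad |z| \ge t_k.
\end{equation}
Set $P = P_1 + \dots + P_N$ and $\rho' = t_N$. By (\ref{eq:inside}), $|P| \le \min(\eta,\delta)$ on $\{|z| \le \rho\}$, which proves (i).

\medskip

{\em Step 2.} Fix $\zeta \in \T$ and put $\xi(\zeta) = (\zeta^{n_1}, \dots, \zeta^{n_N})$. For $z \in \zeta\Omega$ with $|z| \ge \rho$, let $k$ be the largest index with $t_k \le |z|$. We apply (\ref{eq:outside}) to $P_j$ for $j \le k$, the bound $\delta+\kappa$ to $P_{k+1}$, and (\ref{eq:inside}) to $P_j$ for $j \ge k+2$. This yields
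$$
|P(z) - S_k(\xi(\zeta))| \le \delta + 2N\kappa \le 2\delta.
$$
For $|z|<\rho$, the point $P(z)$ is within $\delta$ of $S_0=0$. By Lemma \ref{slow}(ii), $P(\zeta\Omega) \subset [\Sigma(\xi')]_{4\delta}$ for some $\xi' \in G$. Now (ii) follows from Lemma \ref{walk}.

\medskip

{\em Step 3.} Let $E = \{\zeta : \xi(\zeta) \in G\}$. By the choice of the $n_k$, no non-trivial combination $\sum l_k n_k$ with integers $|l_k| \le \Lambda$ vanishes. Hence $\Phi(\xi(\zeta))$ has the same mean over $\T$ as $\Phi$ has over $\T^N$, and so $|E|>1-\varepsilon$.

At the point $z = t_k\zeta$, estimate (\ref{eq:inside}) applies to $P_{k+1}$ as well, so
$$
|P(t_k\zeta) - S_k(\xi(\zeta))| \le 2N\kappa \le \delta < \varepsilon, \qquad 0 \le k \le N.
$$
Together with Lemmas \ref{slow}(i) and \ref{walk}, this proves (iii).
\end{proof}

\section{Images of approach regions are uniformly small}
\label{sec:small}

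We obtain the function of Theorem \ref{thm-small} as a sum of polynomials from Lemma \ref{block}, each of which is active in its own annulus.

\begin{proof}[Proof of Theorem \ref{thm-small}]
We may enlarge $\Omega$ so that it contains the horodisk $B(1/3,2/3)$, and we may assume that $\varepsilon<1$. By (\ref{eq:area}), the area bound in (ii) follows from the content bound for a smaller $\varepsilon$. Put $\varepsilon_m = 2^{-m-1}\varepsilon$.

\medskip

{\em Step 1.} Let $f_0=0$, and suppose that the polynomial $f_{m-1}$ has been constructed. Let $\delta_m$ be given by Lemma \ref{block} for $\varepsilon_m$ and $R_m = m + \max_{\T} |f_{m-1}|$. Next, choose $\rho_m$ so that
$$
|f_{m-1}(z) - f_{m-1}(\zeta)| \le \delta_m, \qquad \zeta \in \T, \quad z \in \zeta\Omega, \quad |z| \ge \rho_m.
$$
Here we take $\rho_1=0$, and require $\max(\rho'_{m-1}, 1-1/m) < \rho_m < 1$ for $m \ge 2$. Applied with $\rho = \rho_m$ and $\eta = 2^{-m} \min(\delta_1, \dots, \delta_m)$, the lemma provides a polynomial $g_m$, a radius $\rho'_m$ and a set $E_m$. Set $f_m = f_{m-1} + g_m$.

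By Lemma \ref{block}(i), the series $f = \sum g_m$ converges locally uniformly in $\D$, and $\sum_{l>m} |g_l| \le \delta_m$ on $\{|z| \le \rho_{m+1}\}$. Therefore, for every $\zeta \in \T$,
\begin{equation}
\label{eq:shadow}
|f(z) - f_{m-1}(\zeta) - g_m(z)| \le 2\delta_m, \qquad z \in \zeta\Omega, \quad \rho_m \le |z| < \rho_{m+1}.
\end{equation}

{\em Step 2.} By (\ref{eq:shadow}), $f$ maps $\zeta\Omega \cap \{\rho_m \le |z| < \rho_{m+1}\}$ into a translate of $[g_m(\zeta\Omega)]_{2\delta_m}$, whose content is less than $\varepsilon_m$. Summing, we get
$$
\HH^h_\infty \bigl( f(\zeta\Omega \cap \{|z| \ge \rho_m\}) \bigr) \le 2^{-m} \varepsilon, \qquad \zeta \in \T, \quad m \ge 1.
$$
Since $\rho_1=0$, this proves (ii).

\medskip

{\em Step 3.} By the Borel--Cantelli lemma, almost every $\zeta$ belongs to $E_m$ for all large $m$. Fix such a $\zeta$ and any $w \in \C$. For large $m$ we have $|w - f_{m-1}(\zeta)| \le R_m$, so Lemma \ref{block}(iii) and (\ref{eq:shadow}) give a $t \in [\rho_m,\rho'_m]$ with $|f(t\zeta)-w| < 4\varepsilon_m$. Thus $w$ is a radial limit point. In particular, $f$ has no non-tangential limit at $\zeta$, and Plessner's theorem completes the proof of (i).

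\medskip

{\em Step 4.} As $f$ is non-constant, a value taken infinitely often in $\zeta\Omega$ lies in $f(\zeta\Omega \cap \{|z| \ge \rho_m\})$ for all $m$. By Step 2, these values form an $\HH^h$-null set. Each Stolz angle at $\zeta$ lies in the union of $\zeta\Omega$ and a compact subset of $\D$. Hence its image has finite area, and $R(f,\zeta)$ is contained in the null set just described. This proves (iii).
\end{proof}

\section{Images of Stolz angles are thick in every square}
\label{sec:thick}

Throughout this section, $f$ is non-constant and meromorphic in $\D$, and $\Delta$ is a Stolz angle at $1$. Our goal is the following estimate.

\begin{lemma}
\label{thick}
Let $h$ be large. There is a constant $c = c(h,\Delta)>0$ such that for each open square $Q$ of side $\ell \le 1$,
$$
\HH^h_\infty \bigl( f(\zeta\Delta) \cap Q \bigr) \ge c\, \ell^2 \qquad \text{for almost every Plessner point } \zeta.
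$$
\end{lemma}

Under $\PP_z$, let $X$ be Brownian motion started at $z \in \D$, and let $\tau$ be its exit time from $\D$. Put $A_t = \int_0^t |f'(X_s)|^2 ds$. If $z$ is not a pole, then $X$ almost surely avoids the poles before time $\tau$. By L\'evy's theorem (see \cite{davis}), there is a planar Brownian motion $Z$ started at $f(z)$, possibly on an enlarged probability space, with
$$
f(X_t) = Z_{A_t}, \qquad t<\tau.
$$
Let $\mathcal L$ be the event that $f(X_t)$ has a finite limit as $t \uparrow \tau$. Almost surely on the complement of $\mathcal L$, we have $A_\tau = \infty$, and then $f(X_t)$ visits every disk at times arbitrarily close to $\tau$.

We fix a point $z_0 \in \D$ that is not a pole, and recall a consequence of the martingale convergence theorem. Suppose an event $\mathcal A$ depends only on the behaviour of $X_t$ as $t \uparrow \tau$. Then $v(z) = \PP_z(\mathcal A)$ is a bounded harmonic function, and if $v^*$ denotes its radial boundary function, then
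\begin{equation}
\label{eq:levy}
\lim_{t \uparrow \tau} v(X_t) = v^*(X_\tau) = \chi_{\mathcal A}, \qquad \PP_{z_0}\text{-almost surely}.
\end{equation}

\subsection{Excluding Brownian limits}

For holomorphic $f$, the next lemma follows from the classical comparison of Brownian and non-tangential limits \cite{brelot-doob, bgs}. We give a proof that allows poles.

\begin{lemma}
\label{no-limit}
Let $E$ be a Borel set of Plessner points and let $d>0$. If $\C \setminus f(\zeta\Delta)$ has diameter greater than $d$ for every $\zeta \in E$, then $\PP_{z_0}(\{X_\tau \in E\} \cap \mathcal L) = 0$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a closed disk $D$ of diameter $d$ for which the event
$$
\mathcal A = \Bigl\{ X_\tau \in E, \ \lim_{t \uparrow \tau} f(X_t) \in \inte D \Bigr\}
$$
has positive probability. By (\ref{eq:levy}), $v(z) = \PP_z(\mathcal A)$ has radial limit $1$ on a subset of $E$ of positive measure.

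Let $U = f^{-1}(\widehat{\C} \setminus D)$ and let $p(z)$ be the $\PP_z$-probability that $X$ visits the open set $U$ before time $\tau$. The function $p$ is superharmonic. Its greatest harmonic minorant $p_\infty$ is the limit as $r \to 1$ of the Poisson integrals of $p$ over the circles $|z|=r$. Thus $p_\infty(z)$ is the probability that $X$ visits $U$ at times arbitrarily close to $\tau$, and so $p_\infty \le 1-v$. The difference $p - p_\infty$ is a Green potential, so it has radial limit $0$ almost everywhere by Littlewood's theorem \cite{littlewood}. We can therefore fix a $\zeta \in E$ with
\begin{equation}
\label{eq:p-zero}
p(r\zeta) \to 0, \qquad \text{as } r \to 1.
\end{equation}

Since $\zeta$ is a Plessner point, there are points $z_n \in U$ tending to $\zeta$ within a Stolz angle whose closure lies in $\zeta\Delta \cup \{\zeta\}$. For some $\kappa \in (0,1/2)$ and all large $n$, the disk $B_n = B(z_n, \kappa(1-|z_n|))$ is compactly contained in $\zeta\Delta$. Let $U_n$ be the component of $U$ that contains $z_n$. If $U_n \subset B_n$, then $f : U_n \to \widehat{\C} \setminus D$ is proper and hence surjective. This would give $\C \setminus f(\zeta\Delta) \subset D$, contrary to the hypothesis. So $U$ contains a curve from $z_n$ to $\partial B_n$.

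The hyperbolic distance from $|z_n|\zeta$ to $z_n$ is bounded. With probability bounded away from zero, Brownian motion started at $|z_n|\zeta$ therefore reaches the circle with center $z_n$ and half the radius of $B_n$ before time $\tau$, and then closes a loop around $z_n$ inside $B_n$. Any such loop meets the curve. Hence $\liminf p(|z_n|\zeta)>0$, contradicting (\ref{eq:p-zero}).
\end{proof}

\subsection{A definite share of the path lies in the Stolz angle}

\begin{proof}[Proof of Lemma \ref{thick}]
{\em Step 1.} We first choose the constants. For $|z|$ close to $1$, the set $\{\zeta \in \T : z \in \zeta\Delta\}$ contains an arc of length comparable to $1-|z|$ at distance $O(1-|z|)$ from $z$. By the formula for the Poisson kernel, there are $b, \rho \in (0,1)$, depending only on $\Delta$, such that
\begin{equation}
\label{eq:visible}
\PP_z(z \in X_\tau \Delta) \ge b, \qquad \rho \le |z| < 1.
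\end{equation}
Put $\eta = b/10$ and take $K$ from Lemma \ref{good-times}. Choose $\theta \in (0,1]$ so that with probability at least $1-\eta$, planar Brownian motion stays within distance $1/4$ of its starting point up to time $\theta$. Set
$$
c = \min \Bigl( \frac{b\theta}{20K}, \, \frac{h(1)}{2\pi} \Bigr).
$$

Let $E$ be the set of Plessner points $\zeta$ such that every compact subset of $f(\zeta\Delta) \cap Q$ has content at most $c\ell^2$. The Plessner points form a $G_\delta$ set. By the open mapping theorem, a compact subset of $f(\zeta\Delta)$ also lies in $f(\zeta'\Delta)$ for all $\zeta'$ near $\zeta$. Hence $E$ is Borel. It suffices to show that $|E|=0$, so we assume that $|E|>0$.

\medskip

{\em Step 2.} For $\zeta \in E$, inequality (\ref{eq:area}) gives $m_2(f(\zeta\Delta) \cap Q) \le \ell^2/2$, so $\C \setminus f(\zeta\Delta)$ has diameter greater than $\ell/3$. By Lemma \ref{no-limit}, the event $\mathcal A = \{X_\tau \in E\} \setminus \mathcal L$ has positive $\PP_{z_0}$-probability.

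Let $w_Q$ be the center of $Q$. Almost surely on $\mathcal A$, the path $f(X_t)$ enters $B(w_Q,\ell/4)$ at times arbitrarily close to $\tau$, while $\PP_{X_t}(\mathcal A) \to 1$ by (\ref{eq:levy}). Taking a point far enough along one such path, we find a $z \in \D$ with
$$
|f(z) - w_Q| < \ell/4, \qquad \PP_z(\mathcal A) \ge 1-\eta, \qquad \PP_z \Bigl( \min_{t \le \tau} |X_t| < \rho \Bigr) \le \eta.
$$

{\em Step 3.} We now restart $X$ from $z$. Fix $s \in [0,\theta\ell^2]$ and let $\gamma_s = \inf\{t<\tau : A_t>s\}$, with $\gamma_s = \tau$ if there is no such $t$. This is a stopping time. Almost surely on $\mathcal A$ we have $\gamma_s<\tau$, and $f(X_{\gamma_s}) = Z_s$ whenever $\gamma_s<\tau$. The strong Markov property and (\ref{eq:visible}) give
$$
\PP_z \bigl( \gamma_s<\tau, \ X_{\gamma_s} \in X_\tau\Delta \bigr) \ge b \, \PP_z \bigl( \gamma_s<\tau, \ |X_{\gamma_s}| \ge \rho \bigr) \ge b - 2\eta.
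$$
Each of the events $\{X_\tau \notin E\}$, $\{Z_s \notin Q\}$ and $\{s \text{ is not $K$-good for } Z\}$ has probability at most $\eta$. So with probability at least $b - 5\eta = b/2$,
\begin{equation}
\label{eq:three}
X_\tau \in E, \qquad Z_s \in f(X_\tau\Delta) \cap Q, \qquad s \text{ is $K$-good}.
\end{equation}

Integrating over $s$, we find a sample path for which (\ref{eq:three}) holds on a set of times of measure at least $b\theta\ell^2/2$. Take a compact subset $J$ of these times with $m_1(J) \ge b\theta\ell^2/4$. The point $\zeta = X_\tau$ lies in $E$, and $Z(J)$ is a compact subset of $f(\zeta\Delta) \cap Q$. But by (\ref{eq:mass}),
$$
\HH^h_\infty(Z(J)) \ge \frac{b\theta\ell^2}{16K} > c\,\ell^2,
$$
which contradicts the definition of $E$.
\end{proof}

\section{The non-tangential range has infinite measure}
\label{sec:large}

It remains to intersect the images of countably many Stolz angles. The next lemma is a variant of Falconer's large intersection property \cite{falconer}, and is close in spirit to the mass transference principle \cite{beresnevich-velani}. We prove it directly because we cannot afford any loss in the gauge. Dyadic squares are taken half-open, and for a square $Q$ of side $\ell$ we abbreviate $h(\ell)$ to $h(Q)$.

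\begin{lemma}
\label{intersection}
Let $h$ be a gauge with $h(r)/r^2 \to \infty$ as $r \to 0$. Let $O_1, O_2, \dots \subset \C$ be open sets, and suppose that there are constants $c_n>0$ such that
$$
\HH^h_\infty(O_n \cap \inte Q) \ge c_n \, m_2(Q)
$$
for all dyadic squares $Q$ of side at most $1$. Then $\bigcap_n O_n$ has non-$\sigma$-finite $\HH^h$-measure in every disk.
\end{lemma}

\begin{proof}
Call a family $\mathcal C$ of dyadic squares {\em summable} if $\sum_{C \in \mathcal C} h(C) < \infty$. Call a dyadic square $Q$ {\em free} for $\mathcal C$ if $m_2(Q \setminus \bigcup \mathcal C)>0$.

\medskip

{\em Step 1.} We claim that if $Q$ is free for a summable family $\mathcal C$, then for each $n$ there is a smaller free square whose closure lies in $O_n \cap Q$.

Let $\nu$ be the finite atomic measure that places mass $h(C)$ at the center of each $C \in \mathcal C$. Its dyadic density with respect to $m_2$ vanishes almost everywhere. Hence there is a dyadic square $Q' \subset Q$ of side at most $1$ that contains a point outside $\bigcup \mathcal C$ and satisfies $2\nu(Q') < c_n m_2(Q')$. Every member of $\mathcal C$ that meets $Q'$ is contained in $Q'$.

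Write the open set $O_n \cap \inte Q'$ as a disjoint union of dyadic squares $V$ whose closures it contains, and suppose that none of them is free. If $V$ is not contained in a member of $\mathcal C$, then the members of $\mathcal C$ inside $V$ cover almost all of it. As $h(r)/r^2$ is non-increasing,
$$
\nu(V) \ge \sum_{C \subset V} h(C) \ge \frac{h(V)}{m_2(V)} \sum_{C \subset V} m_2(C) \ge h(V).
$$
These squares $V$, together with the members of $\mathcal C$ inside $Q'$, cover $O_n \cap \inte Q'$. A square of side $\ell$ fits in a disk of radius $\ell$, so $\HH^h_\infty(O_n \cap \inte Q') \le 2\nu(Q')$. This contradicts the hypothesis and proves the claim.

\medskip

{\em Step 2.} Let $B$ be a disk and suppose that $B \cap \bigcap_n O_n \subset \bigcup_n F_n$, where $\HH^h(F_n)<\infty$ for all $n$. A disk of radius $r$ is covered by nine dyadic squares with side in $[r,2r)$. Since $r^2/h(r) \to 0$, each $F_n$ therefore has summable covers by dyadic squares of arbitrarily small total area.

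Start with $\mathcal C_0 = \varnothing$ and a dyadic square $Q_0 \subset B$. Suppose that $Q_{n-1}$ is free for the summable family $\mathcal C_{n-1}$. Form $\mathcal C_n$ by adding to $\mathcal C_{n-1}$ a summable cover of $F_n$ whose area is so small that $Q_{n-1}$ remains free. By Step 1, there is a smaller square $Q_n$, free for $\mathcal C_n$, with $\overline{Q_n} \subset O_n \cap Q_{n-1}$.

The squares $Q_n$ have a common point $x$, which lies in $B \cap \bigcap_n O_n$. Then $x \in F_m$ for some $m$, so $x$ belongs to some $C \in \mathcal C_m$. For large $n$ we have $Q_n \subset C$ and $C \in \mathcal C_n$, so $Q_n$ is not free for $\mathcal C_n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
We may assume that $f$ is non-constant. Condition (\ref{eq:test}) implies that $u_j \to \infty$, and hence that $h(r)/r^2 \to \infty$ as $r \to 0$.

Let $\Delta_1, \Delta_2, \dots$ be the Stolz angles at $1$ whose other two vertices have rational coordinates. Every Stolz angle at $1$ contains one of them, so $R_*(f,\zeta)$ is the intersection of the open sets $O_n = f(\zeta\Delta_n) \cap \C$. There are only countably many pairs consisting of an angle $\Delta_n$ and a dyadic square. By Lemma \ref{thick}, at almost every Plessner point $\zeta$ the sets $O_n$ satisfy the hypothesis of Lemma \ref{intersection} with $c_n = c(h,\Delta_n)$. That lemma gives the theorem.
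\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-equivalence}]
If $h$ is large, then (a) holds by Theorem \ref{thm-large} and (c) holds by Lemma \ref{good-times}. If $h$ is small, then (a) fails by Theorem \ref{thm-small} and (c) fails by Lemma \ref{null-path}.
\end{proof}

\end{document}
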